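# The Complexity of Bag Equivalence under Keys and Cyclic Foreign Keys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equivalence of conjunctive queries under the bag semantics of SQL, over finite databases that satisfy functional and inclusion dependencies. The known tests for this problem assume that the chase terminates, which already fails for one table with a foreign key to itself. We remove this assumption for two standard classes of constraints. For unions of conjunctive queries that may mix duplicate-preserving and duplicate-eliminating operations, equivalence is PSPACE-complete under primary keys and arbitrary foreign keys. It is NP-complete under arbitrary functional dependencies and unary inclusion dependencies. Both results follow from one characterization: two conjunctive queries have equally many answers on every legal database if and only if a third conjunctive query defines a bijection between their answers.

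## 1 Introduction

A query optimizer may replace a query only by one that returns the same result on every database allowed by the schema. For conjunctive queries under set semantics, this equivalence problem is well understood. It is NP-complete without constraints [CM77] and undecidable under general functional and inclusion dependencies [Mit83, CV85]. Between these extremes, Johnson and Klug [JK84] gave algorithms that work when the chase is infinite, provided that databases may be infinite too. Finite databases turned out to be much harder. Rosati [Ros11] settled the case of primary keys and foreign keys, and Amarilli and Benedikt [AB20] that of functional dependencies and unary inclusion dependencies.

SQL, however, keeps duplicates, so equivalence is a question about *numbers* of answers. Without constraints, it was characterized by Chaudhuri and Vardi [CV93]. Cohen [Coh09] and Chen and Mengel [CM16] treated queries in which only some of the variables are counted. Feier, Lutz and Przybyłko [FLP21] studied counting under guarded tuple-generating dependencies, which cannot express keys.

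In the presence of keys and foreign keys, the known results are more limited. Chirkova and Genesereth [CG09] gave equivalence tests under the condition that the chase terminates. Recently, Cohen [Coh26] handled queries that mix set and bag semantics, for *acyclic* foreign keys and for queries that satisfy a condition called key-anchorability. Neither result covers a table of employees in which every row refers to the row of a manager. Nor can one reduce equivalence to containment, because bag containment of unions of conjunctive queries is undecidable even without constraints [IR95].

In this paper we settle bag equivalence for the classes of Rosati and of Amarilli and Benedikt, with no condition on the chase or on the shape of the queries. The problem is PSPACE-complete for the first class and NP-complete for the second (Theorem 12). In SQL terms, equivalence is decidable if no table has more than one key, and also if every foreign key consists of a single column. Some restriction of this kind is necessary, because implication is undecidable for general keys and foreign keys [FL02]. Both algorithms rest on a criterion that compares the two queries through finite parts of their chases (Theorem 11).

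The second class is the harder one. There, a cycle of dependencies can force a function on the database to be a permutation. Answers of one query may then correspond to answers of the other that are arbitrarily far away, and no bounded part of the chase shows this correspondence. We cut out a neighbourhood of the query and show that, in this situation, a suitable answer count is a linear function of counts on the boundary. The same count is also multiplicative, so it depends on a single boundary element. It follows that both queries merely count the values in one column, and such queries are easy to compare.

**Structure of the paper.** Section 2 contains definitions and the results on finite models that we use. Section 3 derives consequences of counting identities under arbitrary functional and inclusion dependencies. Section 4 states the main results and proves the criterion. The complexity bounds follow in Section 5, and Section 6 treats further features of SQL.

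## 2 Preliminaries

**Instances and dependencies.** An *instance* $A$ is a finite set of facts over a relational schema. We write $|A|$ for its number of facts and $\mathrm{dom}(A)$ for the set of elements occurring in them. We often identify a tuple with the set of its entries. Connectivity and distance refer to the graph in which two elements are adjacent if they occur in a common fact. A *position* is a pair $(R,i)$, where $i$ is an attribute of $R$. An element *occupies* $(R,i)$ if it is the entry $f[i]$ of some $R$-fact $f$.

A *functional dependency* (FD) $R:X\to i$, with $X\neq\emptyset$, says that $R$-facts agreeing on $X$ agree on $i$. An *inclusion dependency* (IND) $R[X]\subseteq S[Y]$ says that for every $R$-fact $f$ there is an $S$-fact $g$ with $f[X]=g[Y]$. Here $X$ and $Y$ are nonempty lists of distinct attributes of the same length, called the *width*. An IND of width one is *unary* (a UID) and is written $p\subseteq s$ for positions $p,s$.

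A *model* of a set $\Sigma$ of dependencies is an instance satisfying $\Sigma$. In particular, models are finite. Direct products and disjoint unions of models are models. So is the instance $\mathbf 1$ with one element and all possible facts.

**Queries and bag equivalence.** A *counting query* is a pair $q=(A,\bar x)$, where $A$ is an instance, called the body, and $\bar x$ is a possibly empty tuple of distinct elements of $A$. Its set of *answers* in an instance $D$ is
$$q(D)=\{h(\bar x)\mid h:A\to D\text{ is a homomorphism}\}.$$
We put $\#q(D)=|q(D)|$ and write $\#q=\#q'$ if the two numbers agree on every model of $\Sigma$. Throughout, $q=(A,\bar x)$ and $q'=(A',\bar x')$.

We always assume that bodies satisfy the FDs. This can be arranged in polynomial time by identifying elements whenever an FD requires it, which does not change the counts.

A *block* is a counting query together with a *head* $\bar z$, which is a tuple of entries of $\bar x$. It returns the bag containing one copy of $h(\bar z)$ for each answer $h(\bar x)$. If $\bar x$ lists all of $\mathrm{dom}(A)$, this is a plain select-project-join query. Elements outside $\bar x$ express `DISTINCT` and `EXISTS`, as in the combined semantics of [Coh09].

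A *query* is a finite bag union (`UNION ALL`) of blocks whose heads have the same length. Two queries are *equivalent under $\Sigma$* if they return the same bag on every model. In all complexity statements, the schema and $\Sigma$ are part of the input.

**Two classes of dependencies.** We say that $\Sigma$ is in *class P* if two conditions hold:

- every relation $R$ has one key $K_R$, possibly consisting of all its attributes, and the FDs are exactly the $R:K_R\to i$;
- in every IND $R[X]\subseteq S[Y]$, the list $Y$ enumerates $K_S$.

*Class U* consists of all sets of FDs and UIDs. For such a set, let $\preceq$ be the least preorder on positions with $p\preceq s$ whenever $p\subseteq s$ is in $\Sigma$ or the FDs imply $s\to p$. If $p\preceq s$, then in every model at most as many elements occupy $p$ as occupy $s$. Consequently, a UID or implied unary FD that lies on a cycle of $\preceq$ also holds in the reverse direction in every model.

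We call $\Sigma$ *saturated* if it contains all these reverses and its UIDs form a reflexive and transitive relation. Saturation adds only UIDs and unary FDs, so it takes polynomial time. It does not change the models. **We assume that sets in class U are saturated.**

**The chase and finite models.** If an $R$-fact $f$ violates $R[X]\subseteq S[Y]$, a *chase step* adds an $S$-fact with $f[X]$ at $Y$ and distinct fresh elements elsewhere. A *fragment* of $A$ is an instance obtained from $A$ by finitely many chase steps.

**Observation 1.** *Let $\Sigma$ be in class P or U, and let $A$ satisfy the FDs.*

a) *Every fragment of $A$ satisfies the FDs.*

b) *Every homomorphism from $A$ to a model extends to every fragment of $A$.*

c) *Let $B$ and $B'$ be fragments of $A$ and $A'$. Every homomorphism $A'\to B$ extends to a homomorphism from $B'$ to a fragment of $A$ that contains $B$ and has at most $|B|+|B'|$ facts.*

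*Proof.* In class P, a new fact has a key value that was absent before. In class U, it agrees with no earlier fact of its relation in any position. This gives a). For b) and c), extend the map one chase step at a time. In c), perform a step in the target whenever the required fact is missing. ∎

We use the following result on finite models.

**Theorem 2** ([Ros11]; [AB20] with [CKV90]). *Let $\Sigma$ be a set of INDs, or a saturated set of FDs and UIDs. Let $A$ be an instance and $\chi$ a Boolean conjunctive query that may use elements of $A$ as constants. If some possibly infinite set of facts containing $A$ satisfies $\Sigma$ and falsifies $\chi$, then a finite one does.*

The case of INDs is due to Rosati. Amarilli and Benedikt prove the other case for sets closed under finite implication. By the axiomatization of Cosmadakis, Kanellakis and Vardi, a saturated set is logically equivalent to such a set.

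A model $M\supseteq A$ is *$k$-sound for $A$* if every $W\subseteq M$ with $|W|\le k$ has a homomorphism to a fragment of $A$ that fixes $\mathrm{dom}(W)\cap\mathrm{dom}(A)$.

**Lemma 3.** *In classes P and U, every instance $A$ satisfying the FDs has a $k$-sound model for every $k$. In particular, $A$ is contained in a model.*

*Proof.* Let $C$ be the union of a chase sequence from $A$ that eventually repairs every violation. Then $C$ satisfies $\Sigma$. Consider the Boolean queries with at most $k$ atoms and constants from $A$ that are false in $C$. Up to renaming there are finitely many. To make the list nonempty, add a query over an unused relation symbol.

Each of these queries fails in some model containing $A$. In class U this is Theorem 2. In class P, apply Theorem 2 to the INDs alone, and then keep one fact for each key value, preferring the facts of $A$. This preserves the foreign keys.

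Let $M$ be the product of these models, with $A$ embedded diagonally. All queries on the list fail in $M$. Hence every $W\subseteq M$ with $|W|\le k$, read as a query, holds in $C$ and thus in a fragment. ∎

## 3 Counting identities under dependencies

In this section $\Sigma$ is an arbitrary set of FDs and INDs. We first remove heads and unions, using a classical lemma of Dedekind and Artin.

**Lemma 4.** *Distinct nonzero multiplicative maps from a semigroup to $\mathbb Q$ are linearly independent.*

*Proof.* Take a shortest nontrivial relation $\sum_i\gamma_i\chi_i=0$. It has at least two terms. Choose $a$ with $\chi_1(a)\ne\chi_2(a)$. Then $\sum_i\gamma_i(\chi_i(a)-\chi_1(a))\chi_i=0$ is a shorter nontrivial relation. ∎

Let $H$ be a fresh relation whose arity is the length of the heads. It has no constraints, so in class P all its attributes form its key. To a block $(A,\bar x,\bar z)$ we associate the counting query $(A\cup\{H(\bar z)\},\bar x)$. If the heads are empty, we add nothing.

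**Proposition 5.** *Two queries are equivalent under $\Sigma$ if and only if their blocks can be matched bijectively so that the associated counting queries of matched blocks have equal counts on all models.*

*Proof.* An associated counting query computes the sum of the multiplicities of the tuples in $H$. Since $H$ is arbitrary, two queries are equivalent exactly when the sums of their associated counts agree. Now $\#q(D\times E)=\#q(D)\,\#q(E)$ and $\#q(\mathbf 1)=1$, so Lemma 4 applies. ∎

It remains to compare two counting queries. For this we record which elements are determined by an answer.

**Definition 6.** A set $F\subseteq\mathrm{dom}(D)$ is *closed* if, for every FD $R:X\to i$ and every $R$-fact $f$ of $D$, the inclusion $f[X]\subseteq F$ implies $f[i]\in F$. The least closed set containing $Z$ is denoted by $\mathrm{cl}_D(Z)$.

Two properties follow by induction on the construction of the closure.

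- A homomorphism $h:D\to E$ maps $\mathrm{cl}_D(Z)$ into $\mathrm{cl}_E(h(Z))$.
- If $E$ satisfies the FDs, two homomorphisms $D\to E$ that agree on $Z$ agree on $\mathrm{cl}_D(Z)$.

For a closed set $F$ and $t\geq1$, let $D^{F,t}$ consist of $t$ copies of $D$ identified on $F$. If $D$ satisfies the FDs, so does $D^{F,t}$. Indeed, facts from different copies can agree on $X$ only if their entries at $X$ lie in $F$, and then their common entry at $i$ lies in $F$ as well. The INDs are clearly preserved. There is a homomorphism from $D^{F,t}$ to $D$ that folds the copies together.

The next lemma adapts to dependencies the duplication argument used for counting queries in [CM16], and the inversion argument of Lovász [Lov67].

**Lemma 7.** *Suppose $\#q=\#q'$. For every model $D$ and every $\bar a\in q(D)$, there is $\bar b\in q'(D)$ with $\mathrm{cl}_D(\bar a)=\mathrm{cl}_D(\bar b)$.*

*Proof.* Fix a closed set $F$. Say that a tuple in $D^{F,t}$ *uses* a copy if one of its entries lies in that copy and outside $F$. The instance $D^{F,t}$ retracts onto any nonempty union of copies. So the number of answers that use exactly a given set of $j$ copies is a number $\alpha_j$ independent of $t$. Therefore
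$$\#q(D^{F,t})=\sum_{j=0}^{|\bar x|}\alpha_j\binom tj ,$$
where $\alpha_0$ is the number of answers in $q(D)$ that are contained in $F$.

The polynomials for $q$ and $q'$ agree for all $t\ge1$, hence at $t=0$. Thus every closed set contains equally many answers of $q$ and of $q'$. By induction on $|F|$, equally many answers have closure exactly $F$. ∎

Given a homomorphism $\pi$, we say that an element, tuple or fact lies *over* its image under $\pi$.

**Lemma 8.** *Suppose $\#q=\#q'$. Let $M$ be a model and $\bar a\in q(M)$. There is $\bar b\in q'(M)$ such that, for every model $D$ and every homomorphism $\pi:D\to M$,*
$$|\{\bar c\in q(D)\mid \pi(\bar c)=\bar a\}|=|\{\bar c\in q'(D)\mid \pi(\bar c)=\bar b\}|. \tag{1}$$
*Every such $\bar b$ satisfies $\bar a\subseteq\mathrm{cl}_M(\bar b)$.*

*Proof.* Suppose that (1) has a counterexample for each of the finitely many $\bar b\in q'(M)$. Let $\mathcal D$ consist of $M$ and one counterexample model for each $\bar b$.

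Form a product $P$ with one factor $D$ for every pair $(D,\bar c)$ with $D\in\mathcal D$ and $\bar c\in q(D)$. Denote its projections by $\mathrm{pr}_{D,\bar c}$. There is an answer $\bar a^*\in q(P)$ with $\mathrm{pr}_{D,\bar c}(\bar a^*)=\bar c$ for all pairs. By Lemma 7, some $\bar b^*\in q'(P)$ has the same closure. Define
$$\varphi_D:q(D)\to q'(D),\qquad \varphi_D(\bar c)=\mathrm{pr}_{D,\bar c}(\bar b^*).$$
Two projections to $D$ that agree on $\bar b^*$ agree on $\bar a^*$. So $\varphi_D$ is injective, and it is bijective because the counts are equal.

For any homomorphism $\pi:D\to M$, the maps $\pi\circ\mathrm{pr}_{D,\bar c}$ and $\mathrm{pr}_{M,\pi(\bar c)}$ agree on $\bar a^*$, hence on $\bar b^*$. This says that $\pi\circ\varphi_D=\varphi_M\circ\pi$. Consequently $\bar b=\varphi_M(\bar a)$ satisfies (1) for all $D\in\mathcal D$, a contradiction.

For the last assertion, apply (1) to $M^{F,2}$ with $F=\mathrm{cl}_M(\bar b)$. Only one tuple lies over $\bar b$, so the two copies of $\bar a$ coincide. ∎

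## 4 A criterion for equivalence

### 4.1 Definitions and statement of the results

From now on, $\Sigma$ is in class P or in class U.

**Definition 9.** We write $q\sqsubseteq q'$ if there are a fragment $B$ of $A$ and an answer $\bar b\in q'(B)$ such that $\bar x\subseteq\mathrm{cl}_B(\bar b)$. The pair $(B,\bar b)$ is called a *witness*.

**Example 10.** Let $R$ and $S$ be binary relations in which each attribute is a key, and let $R[2]\subseteq S[1]$ and $S[2]\subseteq R[1]$. The chase of a single fact with distinct entries is infinite. Let $q$ count the facts $R(x,y)$ and let $q'$ count the facts of $S$. The fragment $\{R(x,y),S(y,z)\}$ with the answer $(y,z)$ witnesses $q\sqsubseteq q'$, because $y$ determines $x$. By symmetry, $q'\sqsubseteq q$.

Our first main result says that such witnesses explain every counting identity.

**Theorem 11.** *For $\Sigma$ in class P or U, the following are equivalent.*

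1. *$\#q=\#q'$.*
2. *$q\sqsubseteq q'$ and $q'\sqsubseteq q$.*
3. *Some conjunctive query defines, on every model $D$, the graph of a bijection from $q(D)$ to $q'(D)$.*

The second determines the complexity of equivalence.

**Theorem 12.**

a) *Equivalence of queries under primary keys and foreign keys is PSPACE-complete. It is PSPACE-hard already for two plain select-project-join queries. It is NP-complete if the width of the foreign keys is bounded by a constant.*

b) *Equivalence of queries under functional dependencies and unary inclusion dependencies is NP-complete.*

We prove Theorem 11 in the rest of this section and Theorem 12 in Section 5.

### 4.2 Properties of witnesses

**Lemma 13.** *Let $(B,\bar b)$ witness $q\sqsubseteq q'$.*

a) *We have $\#q(D)\le\#q'(D)$ for every model $D$.*

b) *If $(B',\bar c)$ witnesses $q'\sqsubseteq q''$, then $q\sqsubseteq q''$ has a witness with at most $|B|+|B'|$ facts.*

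c) *Suppose $\#q=\#q'$. Then the conjunctive query with body $B$ and output $(\bar x,\bar b)$ defines a bijection $q(D)\to q'(D)$ on every model. Moreover, there is a homomorphism $g$ from $B$ to a fragment $B'$ of $A'$ such that $g(\bar b)=\bar x'$ and $(B',g(\bar x))$ witnesses $q'\sqsubseteq q$.*

*Proof.* Consider the pairs $(h(\bar x),h(\bar b))$ for homomorphisms $h:B\to D$. By Observation 1b, every answer of $q$ occurs as a first component. Since $\bar x\subseteq\mathrm{cl}_B(\bar b)$, the second component determines the first. This proves a). If the counts are equal, it also shows that the pairs form a bijection.

For b), take a homomorphism $A'\to B$ sending $\bar x'$ to $\bar b$ and extend it to $B'$ by Observation 1c. The closure of the image of $\bar c$ contains $\bar b$, and therefore $\bar x$.

To finish c), put $F=\mathrm{cl}_B(\bar x)$ and embed $B^{F,2}$ in a model by Lemma 3. The two copies of $B$ agree on $\bar x$. Since the pairs above form a bijection, they also agree on $\bar b$. Hence $\bar b\subseteq\mathrm{cl}_B(\bar x)$.

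Now let $M$ be $|B|$-sound for $A'$. By surjectivity, some homomorphism $B\to M$ sends $\bar b$ to $\bar x'$. Soundness turns it into a homomorphism $g$ from $B$ to a fragment $B'$ of $A'$ with $g(\bar b)=\bar x'$. Then $\bar x'\subseteq\mathrm{cl}_{B'}(g(\bar x))$. ∎

This gives the implication $2\Rightarrow3$ of Theorem 11, and $3\Rightarrow1$ is trivial. By symmetry, it remains to show that $\#q=\#q'$ implies $q\sqsubseteq q'$.

### 4.3 Primary keys and foreign keys

Let $\Sigma$ be in class P. Suppose that $A\subseteq B$ and that all non-key entries of facts in $B\setminus A$ lie outside $\mathrm{dom}(A)$. Then every $Z\subseteq\mathrm{dom}(B)$ satisfies
$$\mathrm{cl}_B(Z)\cap\mathrm{dom}(A)=\mathrm{cl}_A(Z\cap\mathrm{dom}(A)). \tag{2}$$
Indeed, the right-hand side together with all elements outside $A$ is closed in $B$. Every fragment of $A$ has this property. We construct a model that has it too.

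**Proposition 14.** *In class P, $\#q=\#q'$ implies $q\sqsubseteq q'$.*

*Proof.* Let $M_0$ be $|A'|$-sound for $A$. Introduce a new element $u^*$ for each $u\in\mathrm{dom}(M_0)$. Let $V$ consist of these elements and $\mathrm{dom}(A)$, and let $\pi:V\to\mathrm{dom}(M_0)$ erase stars.

We obtain $M$ from $A$ as follows. Consider every relation $R$ and every tuple $\bar k$ over $V$ such that $\pi(\bar k)$ is the key value of an $R$-fact $g$ of $M_0$. Unless $A$ has an $R$-fact with key value $\bar k$, add the fact with key value $\bar k$ and entry $g[i]^*$ at each non-key attribute $i$.

Then $M$ satisfies the keys, and $\pi:M\to M_0$ is a homomorphism. A tuple over $V$ is a key value in $M$ exactly when its image is one in $M_0$. So $M$ satisfies the foreign keys as well.

By Lemma 7, there is $\bar b\in q'(M)$ with $\bar x\subseteq\mathrm{cl}_M(\bar b)$. By (2),
$$\bar x\subseteq\mathrm{cl}_A(\bar b\cap\mathrm{dom}(A)).$$
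Take a homomorphism $A'\to M$ sending $\bar x'$ to $\bar b$, compose it with $\pi$, and use the soundness of $M_0$. We obtain an answer of $q'$ in a fragment of $A$ that still contains all of $\bar b\cap\mathrm{dom}(A)$. This is a witness. ∎

### 4.4 Finite extensions under unary inclusion dependencies

For the rest of Section 4, $\Sigma$ is in class U. An element *wants* the position $s$ in an instance $J$ if it does not occupy $s$ but occupies some $p$ with $p\subseteq s$ in $\Sigma$. It is *satisfied* if it wants no position. The UIDs are transitive, so the new facts of a fragment of $J$ contain an element of $J$ only at positions that it wants in $J$. We show that a finite model can behave in the same way.

**Lemma 15.** *Let $J$ satisfy the FDs, and let $\pi_j:J\to N_j$, for $1\le j\le m$, be homomorphisms to models. There is a model $D\supseteq J$ such that*

(i) *every $\pi_j$ extends to a homomorphism $D\to N_j$, and*

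(ii) *facts of $D\setminus J$ contain an element of $J$ only at positions that it wants in $J$.*

*Proof.* Let $N_0$ be $1$-sound for $J$. Put $N=N_0\times\dots\times N_m$, and identify $u\in\mathrm{dom}(J)$ with $(u,\pi_1(u),\dots,\pi_m(u))$. The projections extend the $\pi_j$. By projecting to $N_0$, we find for each fact $g$ of $N$ a fact $g'$ in a fragment of $J$ that agrees with $g$ wherever $g$ has an element of $J$.

Call an occurrence of an element in a fact of $N$ *old* if the element belongs to $J$ and occupies the same position in $J$. If $g$ has an old occurrence, then $g'\in J$. If an element of $J$ has an occurrence in $g$ that is not old, then $g'\notin J$, so the element wants that position.

Take a disjoint copy $\hat N$ of $N$, with elements $\hat u$. For $g\in N\setminus J$, let $g^\circ$ result from $g$ by replacing every old occurrence of an element $u$ by $\hat u$. Define
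$$D=J\ \cup\ \hat N\ \cup\ \{g^\circ\mid g\in N\setminus J\}.$$
Erasing hats is a homomorphism $D\to N$, which gives (i). Property (ii) follows from the previous paragraph. Every element of $D$ occupies exactly the positions that its image occupies in $N$, so the UIDs hold.

Now let two facts of $D$ agree on $X$, where $R:X\to i$ is an FD. Their entries at $i$ agree up to hats. We check that the hats agree too.

- If both facts are in $J$, or both in $\hat N$, this is clear.
- For facts $g^\circ$ and $h^\circ$, it holds because being old depends only on the element and the position.
- A fact of $J$ agrees in no position with a fact of $\hat N$ or with a fact $g^\circ$.
- Suppose $g^\circ$ agrees on $X$ with a fact of $\hat N$. Then all occurrences of $g$ at $X$ are old, so $g'\in J$ and $g'[X]=g[X]$. The FD in $N$ gives $g'[i]=g[i]$. The occurrence at $i$ is therefore old and receives a hat.

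Hence $D$ is a model. ∎

**Corollary 16.** *If $J$ satisfies the FDs, there is a model $M\supseteq J$ with property* (ii) *such that*

(iii) *$\mathrm{cl}_M(Z)\cap\mathrm{dom}(J)=\mathrm{cl}_J(Z)$ for all $Z\subseteq\mathrm{dom}(J)$.*

*Proof.* For each closed set $F$ of $J$, embed $J^{F,2}$ in a model. This gives two homomorphisms from $J$ that agree exactly on $F$. Apply Lemma 15 to all these homomorphisms. The two extensions belonging to $F$ agree on $\mathrm{cl}_M(F)$, so this set contains no element of $\mathrm{dom}(J)\setminus F$. ∎

To bound the size of witnesses, we use the forest structure of fragments. Each new fact is attached at one earlier element. If that element is not in $A$, the fact that introduced it is the *parent* of the new fact. Facts of $A$ have *depth* $0$, new facts without a parent have depth $1$, and every other fact has depth one more than its parent.

**Lemma 17.** *Let $B$ be a fragment of $A$ and $W\subseteq B$. Let $B_W$ consist of $A$, $W$ and the ancestors of the facts in $W$. Then $B_W$ is a fragment of $A$, and*
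$$\mathrm{cl}_B(Z)\cap\mathrm{dom}(B_W)=\mathrm{cl}_{B_W}(Z)\quad\text{for all }Z\subseteq\mathrm{dom}(B_W).$$

*Proof.* By transitivity, every position added to an element is already required by a position that it had in $A$ or at its creation. So the retained chase steps remain valid.

The deleted facts form trees, each attached to $B_W$ at one element. A closed set of $B_W$, together with all elements of the deleted trees attached to it, is closed in $B$. This proves the equality. ∎

We call a witness *small* if its size is bounded by a fixed polynomial in the size of the input. By Lemma 17, a witness can be made small whenever its answer comes from a homomorphism whose image has polynomial depth.

### 4.5 Connected queries

We identify a position $p$ with the counting query whose body is a single fact with distinct entries and whose only counted element is the entry at $p$. Thus $\#p(D)$ is the number of elements that occupy $p$ in $D$. The following proposition is the main step of the proof.

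**Proposition 18.** *Let $A$ and $A'$ be connected, let $\bar x$ and $\bar x'$ be nonempty, and suppose $\#q=\#q'$. Then at least one of the following holds, with a small witness.*

a) *$q\sqsubseteq q'$.*

b) *There is a position $p$ with $\#q=\#p$ and $q\sqsubseteq p$.*

*Proof.* The *level* of an element of a fragment of $A$ is its distance from $\bar x$. Chase steps do not change levels. Put
$$\ell=|\mathrm{dom}(A)|,\qquad r=\ell+|\mathrm{dom}(A')|.$$
Let $B_\ell$ be obtained from $A$ by performing chase steps at elements of level less than $\ell$ until all of them are satisfied. This terminates, because each element receives at most one new fact per position. Continue in the same way up to level $r$ to obtain $B_r\supseteq B_\ell$. All elements of $A$ have level less than $\ell$, so every element of level $\ell$ has exactly one occurrence in $B_\ell$.

Let $M\supseteq B_r$ be given by Corollary 16. By (ii), elements of $B_r$ of level less than $r$ occur in no fact of $M\setminus B_r$. Let $\bar b\in q'(M)$ be the tuple that Lemma 8 provides for $\bar x\in q(M)$.

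Suppose first that some homomorphism $A'\to M$ sends $\bar x'$ to $\bar b$ and has an element of $B_\ell$ in its image. Following paths in the connected instance $A'$ from that element, we only reach levels less than $r$. So the whole image lies in $B_r$, and $\bar b\in q'(B_r)$. Since $\bar x\subseteq\mathrm{cl}_M(\bar b)$, property (iii) gives $\bar x\subseteq\mathrm{cl}_{B_r}(\bar b)$. With Lemma 17 we obtain a).

We may therefore assume:
$$\text{every homomorphism }A'\to M\text{ sending }\bar x'\text{ to }\bar b\text{ avoids }\mathrm{dom}(B_\ell). \tag{3}$$

Let $I$ be a core of $B_\ell$ relative to $\bar x$. That is, $I$ is a retract of $B_\ell$ containing $\bar x$, and every endomorphism of $I$ that fixes $\bar x$ is an automorphism. Call an element of $I$ *inner* if its level is less than $\ell$, and *outer* otherwise.

The retraction shows that inner elements are satisfied in $I$. For each inner element $u$ and each position $s$ that it occupies in $I$, fix a fact $d(u,s)\in I$ with $u$ at $s$. An outer element $c$ occurs in just one fact $f_c$ of $I$, at one position $p_c$.

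A *lift* is an instance $J$ satisfying the FDs, together with a homomorphism $\pi:J\to I$, such that the following holds.

> If $v$ occupies $p$ in $J$, the element $\pi(v)$ is inner, and $p\subseteq s$ is in $\Sigma$, then $v$ occupies $s$ in a fact over $d(\pi(v),s)$.

In particular, elements over inner elements are satisfied in $J$. The instance $I$ is a lift, and disjoint unions of lifts are lifts. So is the fibre product $J\times_I J'$, which consists of the pairs of facts lying over the same fact of $I$. This is the reason for fixing the facts $d(u,s)$.

For a lift $J$ and an outer element $c$, define
$$\nu(J)=|\{\bar a\in q(J)\mid\pi(\bar a)=\bar x\}|,\qquad n_c(J)=|\pi^{-1}(c)|.$$
All these functions take the value $1$ on $I$. They are additive on disjoint unions. For $\nu$, this uses that $A$ is connected and $\bar x$ is nonempty.

**Claim 1.** *The functions $\nu$ and $n_c$ are multiplicative on fibre products.*

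*Proof of the claim.* Every element over $c$ occurs at $p_c$ in a fact over $f_c$. Hence every pair of elements over $c$ occurs in the fibre product, and $n_c$ is multiplicative.

Call a homomorphism $\sigma:I\to J$ a *section* if $\pi\circ\sigma$ is the identity. We show that the answers over $\bar x$ are exactly the tuples $\sigma(\bar x)$ for sections $\sigma$. Such a tuple is an answer, because the retraction maps $A$ to $I$ and fixes $\bar x$.

Conversely, let $w:A\to J$ be a homomorphism with $\pi(w(\bar x))=\bar x$. We extend $w$ along the chase steps that build $B_\ell$. Each step is performed at an element $u$ of level less than $\ell$. Homomorphisms do not increase distances, so $\pi(w(u))$ is inner. Thus $w(u)$ is satisfied, and $J$ contains the required fact. After the extension, $\pi\circ w$ restricts to an endomorphism of $I$ fixing $\bar x$, which is an automorphism $\alpha$. Then $w\circ\alpha^{-1}$ is a section that sends $\bar x$ to $w(\bar x)$.

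Sections of $J\times_I J'$ are pairs of sections of $J$ and $J'$. So $\nu$ is multiplicative. ∎

**Claim 2.** *If $n_c(J)=n_c(J')$ for all outer $c$, then $\nu(J)=\nu(J')$.*

*Proof of the claim.* Apply Lemma 15 to the homomorphism $J\to I\subseteq M$. We obtain a model $D\supseteq J$ with property (ii) and an extension $\pi:D\to M$. Put $O=D\setminus J$. An element of $J$ can occur in $O$ only if it lies over an outer element $c$, and then only at positions other than $p_c$.

Rename the elements of $J'$ so that $J$ and $J'$ have the same elements over each outer $c$, and all other elements of $J'$ lie outside $D$. Put $D'=O\cup J'$.

We check that $D'$ is a model. An element over $c$ occupies exactly the position $p_c$ in both $J$ and $J'$. So a fact of $O$ and a fact of $J'$ agree in no position, and the FDs hold. Elements of $J'$ over inner elements are satisfied in $J'$. All other elements of $D'$ occupy the same positions as in $D$. So the UIDs hold as well. The maps on $O$ and on $J'$ combine to a homomorphism $D'\to M$.

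By (3), a homomorphism from $A'$ that yields an answer over $\bar b$ uses no fact of $J$ or $J'$. Thus $D$ and $D'$ have the same answers of $q'$ over $\bar b$, namely those in $O$. By (1), they have equally many answers of $q$ over $\bar x$.

Consider a homomorphism $w:A\to D$ that yields such an answer. The map $\pi\circ w$ fixes $\bar x$. Following paths from $\bar x$, we see that its image lies in $B_r$ at levels less than $\ell$. Hence $w$ avoids all elements shared by $J$ and $O$. Since $A$ is connected, the image of $w$ lies entirely in $J$ or entirely in $O$. Since $\bar x$ is nonempty, no answer arises in both ways.

So $D$ has $\nu(J)+\mu$ answers over $\bar x$, where $\mu$ counts those in $O$. In the same way, $D'$ has $\nu(J')+\mu$ of them. ∎

Write $\mathbf n(J)$ for the vector of all $n_c(J)$. Suppose that $\sum_j\lambda_j\mathbf n(J_j)=0$ for integers $\lambda_j$. Move the negative terms to the other side and form the two disjoint unions. Claim 2 and additivity then give $\sum_j\lambda_j\nu(J_j)=0$. By linear algebra, there are rational numbers $\gamma_c$ such that
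$$\nu=\sum_{c\text{ outer}}\gamma_c\,n_c$$
on all lifts. By Claim 1 and Lemma 4, this is possible only if $\nu=n_c$ for some outer element $c$.

We evaluate this identity on two kinds of lifts. First, for every model $D$, the product $D\times I$ with its second projection is a lift. Hence
$$\#q(D)=\nu(D\times I)=n_c(D\times I)=\#p_c(D).$$
Second, let $F=\mathrm{cl}_I(c)$. The lift $I^{F,2}$ has just one element over $c$, so it has just one answer over $\bar x$. The two copies of $\bar x$ therefore coincide, which means $\bar x\subseteq F\subseteq\mathrm{cl}_{B_\ell}(c)$. Thus $(B_\ell,c)$ witnesses $q\sqsubseteq p_c$. With Lemma 17 we obtain b). ∎

It remains to compare two positions.

**Lemma 19.** *If $\#p=\#p'$ for positions $p$ and $p'$, then $p\sqsubseteq p'$ with a small witness.*

*Proof.* We first show that $p\preceq p'$. Suppose not. Add a binary relation with positions $s_1,s_2$ and the dependencies
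$$p'\subseteq s_1,\qquad s_2\to s_1,\qquad s_2\subseteq p,$$
and close the UIDs reflexively and transitively. Since $p\not\preceq p'$, no new cycle arises, so the enlarged set is saturated. In each of its models,
$$\#p'\le\#s_1\le\#s_2\le\#p=\#p'.$$
Hence every element that occupies $p$ also occupies $s_2$. Apply this to a $1$-sound model for the body of the query $p$. Its counted element then occupies $s_2$ in some fragment. This is impossible, because no UID leads to $s_2$ from another position.

So $p$ is joined to $p'$ by a chain of UIDs and unary FDs whose length is at most the number of positions. A UID $s\subseteq s'$ gives $s\sqsubseteq s'$ with at most one chase step. An FD $s'\to s$ gives $s\sqsubseteq s'$ with none. Now apply Lemma 13b. ∎

### 4.6 General queries

**Proposition 20.** *In class U, $\#q=\#q'$ implies $q\sqsubseteq q'$. Moreover, let $q'_+$ result from $q'$ by deleting the connected components without counted elements. Then $q\sqsubseteq q'_+$ has a small witness.*

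*Proof.* Assume first that both queries are connected and have counted elements. In this case, reversing a small witness $(B,\bar b)$ by Lemma 13c gives a witness that can be made small. Indeed, $g(B)$ is connected and contains an element of the other body, so its facts have depth at most $|B|$, and Lemma 17 applies.

Apply Proposition 18 to $(q,q')$ and to $(q',q)$. If a) holds in either application, we are done, after a reversal if necessary. Otherwise there are positions $p,p'$ with $q\sqsubseteq p$, $q'\sqsubseteq p'$ and $\#p=\#q=\#q'=\#p'$. Lemma 19 and a reversal give
$$q\sqsubseteq p\sqsubseteq p'\sqsubseteq q',$$
and Lemma 13b yields a small witness.

In the general case, let $q_1,\dots,q_m$ and $q'_1,\dots,q'_{m'}$ be the connected components that have counted elements. Choose models $D_1,\dots,D_k$ that distinguish any two of these components whose counting functions differ. Evaluate both queries on the disjoint union of $t_0$ copies of $\mathbf 1$ and $t_j$ copies of $D_j$, for positive integers $t_0,\dots,t_k$. Components without counted elements are true there, so
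$$\prod_{i=1}^{m}\Big(t_0+\sum_{j=1}^k t_j\,\#q_i(D_j)\Big)=\prod_{i=1}^{m'}\Big(t_0+\sum_{j=1}^k t_j\,\#q'_i(D_j)\Big).$$
This is an identity of polynomials. By unique factorization, $m=m'$ and the factors agree after reordering. By the choice of the $D_j$, we get $\#q_i=\#q'_i$ for all $i$. Taking the union of $A$ and the small witnesses for $q_i\sqsubseteq q'_i$ gives a small witness for $q\sqsubseteq q'_+$.

Finally, let $M$ be $|A'|$-sound for $A$. Since $\#q'(M)=\#q(M)\geq1$, all of $A'$ maps to a fragment of $A$. By Observation 1c, we can enlarge our witness so that the remaining components of $A'$ map into it. This gives $q\sqsubseteq q'$. ∎

Propositions 14 and 20 complete the proof of Theorem 11.

## 5 The complexity of equivalence

We use the following known bounds. Deciding whether an instance and a set of INDs entail a Boolean conjunctive query with constants is in PSPACE, and it is in NP for INDs of bounded width [JK84]. Such an entailment holds exactly when the query is true in some fragment of the instance. Implication of INDs is PSPACE-complete and coincides with finite implication [CFP84].

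*Proof of Theorem 12.* For the upper bounds, we guess the matching of Proposition 5. It then suffices to verify $\#q=\#q'$ for two counting queries.

In class P, we test $q\sqsubseteq q'$ and $q'\sqsubseteq q$, using Theorem 11. By (2), $q\sqsubseteq q'$ holds if and only if there is a partial map $\eta$ from $\bar x'$ to $\mathrm{dom}(A)$ such that

- the closure in $A$ of the image of $\eta$ contains $\bar x$, and
- $\eta$ extends to a homomorphism from $A'$ to a fragment of $A$.

We guess $\eta$. The first condition can be checked in polynomial time, and the second is an entailment problem for INDs. This gives membership in PSPACE, and in NP for bounded width.

In class U, we first saturate $\Sigma$. We guess a small witness for $q\sqsubseteq q'_+$, together with its chase steps and its homomorphism. We also verify, in NP, that $A$ and the UIDs entail the remaining components of $A'$. If both tests succeed, then $\#q\le\#q'$ on all models by Lemma 13a. We do the same with the roles exchanged. By Proposition 20, the tests can succeed whenever $\#q=\#q'$. So the problem is in NP.

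NP-hardness holds without constraints, because set equivalence of conjunctive queries [CM77] is a special case.

For PSPACE-hardness, let $\Gamma$ be a set of INDs and let $\tau$ be the IND $R[X]\subseteq S[Y]$. Give every original relation the key consisting of all its attributes. For each right-hand side $T[Z]$ occurring in $\Gamma\cup\{\tau\}$, add a relation $T_Z$ with the attributes of $T$ and key $Z$. Let $\Sigma$ contain these keys and the foreign keys
$$T_Z\subseteq T,\qquad T[Z]\subseteq T_Z[Z],\qquad U[W]\subseteq T_Z[Z]\ \text{ for each }U[W]\subseteq T[Z]\text{ in }\Gamma.$$
This set is in class P. Every model of $\Sigma$ restricts to a model of $\Gamma$. Conversely, every model of $\Gamma$ expands to a model of $\Sigma$ by putting into $T_Z$ one $T$-fact for each value of $T[Z]$.

Let $q$ count the facts of $R$. Let $q'$ count the pairs of an $R$-fact $f$ and an $S_Y$-fact $g$ with $f[X]=g[Y]$. Each $f$ has exactly one such partner if $f[X]$ occurs in $S[Y]$, and none otherwise. Hence $\#q=\#q'$ if and only if $\Gamma$ implies $\tau$. In both queries, all elements are counted. ∎

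**Remark.** For arbitrary FDs and INDs, equivalence is undecidable. An IND holds exactly when the corresponding semijoin preserves the number of facts. An FD $X\to i$ holds exactly when the projections on $X$ and on $X\cup\{i\}$ have the same size. So finite implication reduces to equivalence, and finite implication is undecidable [Mit83, CV85].

## 6 Applications to SQL queries

A block followed by `GROUP BY` and `COUNT(*)` or `COUNT(DISTINCT …)` reports the multiplicities of a block. Theorem 12 therefore applies directly to these aggregate queries. It also extends to some features that we have left out so far.

**Corollary 21.** *Theorem 12 remains true if queries may contain constants and if tables without a declared key may contain duplicates. Equivalence remains decidable for combinations of* `DISTINCT` *blocks by* `UNION`*,* `INTERSECT` *and* `EXCEPT`*.*

*Proof.* To represent a table with duplicates, add a row identifier as its key, and count this identifier in every atom that contributes to multiplicities. Such a table is not the target of a foreign key, so class P is preserved. Class U is clearly preserved.

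For constants, replace the constants of both queries by a tuple $\bar u$ of new counted elements, append $\bar u$ to all heads, and pass to the associated counting queries. Call a model *proper* if every $H$-fact has pairwise distinct entries in the places of $\bar u$. The original queries are equivalent exactly when the sums of counts agree on all proper models.

Discard every block in which the FDs identify two entries of $\bar u$, since it vanishes on proper models. Every other block is nonzero on some proper model: embed its body in a model by Lemma 3 and delete all further $H$-facts. The product of a proper model with any model is proper. Lemma 4 therefore reduces the problem to matching blocks whose counts agree on proper models.

If $q$ and $q'$ agree on proper models, choose a proper $E$ with $\#q(E)=\#q'(E)\ne0$. Evaluating on $D\times E$ shows that $\#q(D)=\#q'(D)$ for every model $D$. So the tests of Section 5 apply.

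Finally, the multiplicities of `DISTINCT` blocks are $0$ or $1$. The product of two such multiplicities is zero or is the multiplicity of the block obtained by identifying the heads. Union, intersection and difference have multiplicities $a+b-ab$, $ab$ and $a-ab$. The difference of two queries thus expands into an integer linear combination of blocks. By Lemma 4, it vanishes exactly when the coefficients sum to zero within each class of equivalent nonzero blocks. These classes can be computed by the tests above. ∎

## 7 Conclusion

We have determined the complexity of bag equivalence under primary keys and foreign keys, and under functional dependencies and unary inclusion dependencies. In both classes, every identity between two answer counts is explained by a bijection that a conjunctive query defines.

Several questions remain. Our NP lower bound for class U uses uncounted elements. Without them, the problem is at least as hard as graph isomorphism [CV93], and we do not know whether it is harder.

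Our proofs also give no useful bound on the size of a smallest database that separates two inequivalent queries. Cohen [Coh26] obtained such bounds for acyclic foreign keys, and it would be interesting to have them for cyclic ones.

Finally, we have not treated null values or order comparisons. Comparisons are not preserved by products, on which most of our arguments depend.
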